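\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On the entropy of L\'evy processes in the Skorokhod space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the number of small Skorokhod balls needed to cover most of the law of a real L\'evy process. Its logarithm, the $mm$-entropy, is an explicit entropy of the jumps, up to an error of the order of Pruitt's function. For stable processes we obtain the exact asymptotics for all parameters. This solves a problem of Khamzin and Lifshits.

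\medskip\noindent
\emph{Keywords:} $mm$-entropy, L\'evy process, stable process, Skorokhod metric, exit time, small ball probability.

\noindent
\emph{MSC:} 60G51, 60G52, 60G17, 94A34.
\end{abstract}

\section{Introduction}

Let $(X_t)_{0\le t\le1}$ be a real L\'evy process. We ask how many Skorokhod balls of radius $\eps$ are needed to catch its path with probability at least $1-\delta$, and we write $H(\eps,\delta)$ for the logarithm of this number. For an $\alpha$-stable process we prove that, as $\eps\to0$,
\begin{align}
H(\eps,\delta)&\sim\kappa\,\eps^{-\alpha}\log\tfrac1\eps &&\text{if }\alpha<1,\label{i1}\\
H(\eps,\delta)&\sim\kappa\,\eps^{-1}\log\log\tfrac1\eps &&\text{if $\alpha=1$ and the jumps are not symmetric},\label{i2}\\
H(\eps,\delta)&\sim\kappa\,\eps^{-\alpha} &&\text{in all other cases}.\label{i3}
\end{align}
The constant $\kappa\in(0,\infty)$ does not depend on $\delta$, and it is explicit in \eqref{i1} and \eqref{i2}. Khamzin and Lifshits \cite{KL} found the order of growth for $\alpha<1$ and posed the case $\alpha\in[1,2]$ as an open problem. Our starting point is an estimate, in terms of the L\'evy triplet, which holds for every L\'evy process other than a compound Poisson process with drift.

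\paragraph{Entropy in the Skorokhod space}
The Skorokhod distance of two c\`adl\`ag functions on $[0,1]$ is
\[
d(f,g)=\inf_\lambda\max\Big\{\sup_t|\lambda(t)-t|,\ \sup_t|f(\lambda(t))-g(t)|\Big\},
\]
where $\lambda$ runs through the \emph{time changes}, i.e.\ the increasing homeomorphisms of $[0,1]$. For $\delta\in(0,1)$ let $N(\eps,\delta)$ be the least number of closed balls of radius $\eps$ whose union contains $X$ with probability at least $1-\delta$. Then $H(\eps,\delta):=\log N(\eps,\delta)$ is the \emph{$mm$-entropy} of $X$. Lower bounds come from the following observation. If $E$ is a set of paths with $\Pp(X\notin E)\le(1-\delta)/2$, then
\begin{equation}\label{vol}
N(\eps,\delta)\ge\frac{1-\delta}{2}\Big(\sup_{\cB}\Pp(X\in\cB\cap E)\Big)^{-1},
\end{equation}
the supremum being over all balls of radius $\eps$.

\paragraph{L\'evy processes}
We have $X_0=0$ and $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$ with
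\[
\psi(\xi)=-ib\xi+\tfrac12\sigma^2\xi^2+\int\big(1-e^{i\xi x}+i\xi x\I_{\{|x|\le1\}}\big)\,\nu(dx).
\]
For $0<r\le1$ put
\begin{gather*}
\bar\nu(r)=\nu\{|x|>r\},\qquad V(r)=\sigma^2+\int_{|x|\le r}x^2\,\nu(dx),\qquad b_r=b-\int_{r<|x|\le1}x\,\nu(dx),\\
\Phi(r)=r^{-2}V(r)+\bar\nu(r).
\end{gather*}
Pruitt's function $\Phi$ is continuous and non-increasing, and $r^2\Phi(r)$ is non-decreasing. Moreover, $\Phi(r)=O(r^{-2})$, $b_r=O(r^{-1})$, and $|b_r-b_s|\le s\bar\nu(r)$ for $r\le s$. The letters $c,C$ stand for positive constants which may change from line to line and never depend on $\eps$.

\paragraph{Earlier work on the entropy of random paths}
Covering numbers of this kind go back to Shannon \cite[Appendix 7]{Sh}; see also Posner, Rodemich and Rumsey \cite{PRR}. Gaussian measures on Banach spaces were treated by Vershik and Lifshits \cite{VL} and Tadevosian \cite{Ta}. The closest work is \cite{KL}, where it is shown that $H(\eps,\delta)\asymp\eps^{-\alpha}\log\frac1\eps$ for stable processes with $\alpha<1$. In \cite[Section 5.1]{KL} the authors note that their upper bound persists for $\alpha\ge1$, and they expect the true order to lie between $\eps^{-\alpha}$ and $\eps^{-\alpha}\log\frac1\eps$. The idea of proving a lower bound by matching the large jumps of nearby paths is taken from their paper.

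The related quantization problem for jump processes has been studied with $L^p$-distortion by Luschgy and Pag\`es \cite{LP}, Aurzada and Dereich \cite{AD}, and Aurzada, Dereich, Scheutzow and Vormoor \cite{ADSV}. From \cite{AD} we borrow the description of a path by its successive exit times from small intervals, separated by dyadic points. The use of self-similarity and independent blocks to obtain an asymptotic constant follows Dereich and Scheutzow \cite{DS}. The feature of the Skorokhod distance that needs new arguments is the time change: it hides the position of some jumps, and it destroys the alignment of blocks.

\section{An entropy formula for L\'evy processes}

From now on we assume
\begin{equation}\tag{\bfseries A1}\label{A1}
\sigma\ne0\quad\text{or}\quad\nu(\R)=\infty,
\end{equation}
which means that $\Phi(0+)=\infty$. Set
\[
\Lambda(\eps)=\Phi(\eps)+\frac{\max\{1,|b_\eps|\}}{\eps},\qquad \gamma(\eps)=2+\min\{|b_\eps|,2\}.
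\]
Given $a\in[1,5]$, we call \emph{cells} those of the sets $(k\eps,(k+1)\eps]\cap\{a\eps<|x|\le1\}$, $k\in\Z$, which have positive $\nu$-measure. A jump whose size lies in the cell $I$ has \emph{cost} $\log(\Lambda(\eps)/\nu(I))\ge0$. The mean cost per unit time is
\[
J(\eps,a)=\sum_I\nu(I)\log\frac{\Lambda(\eps)}{\nu(I)}.
\]

\begin{theorem}\label{T1}
Assume \eqref{A1} and let $\delta,\eta\in(0,1)$. There is a constant $C$ such that for all small $\eps$
\[
(1-\eta)J\big(\eps,\gamma(\eps)+\eta\big)-C\Phi(\eps)\le H(\eps,\delta)\le(1+\eta)J\big(\eps,\gamma(\eps)-\eta\big)+C\Phi(\eps).
\]
\end{theorem}

One may think of $\Lambda(\eps)$ as the number of instants which can be told apart at resolution $\eps$. The theorem says that only the jumps larger than $\gamma(\eps)\eps$ have to be located among these instants. Here is a case where this determines $H$ asymptotically.

\begin{example}
For the gamma process, $\nu(dx)=x^{-1}e^{-x}\I_{\{x>0\}}\,dx$ and $b_\eps\to0$. Hence $\Phi(\eps)=O(\log\frac1\eps)$, $\Lambda(\eps)\sim1/\eps$, and for every $a$
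\[
J(\eps,a)=\sum_{1\le k\le1/\eps}\frac1k\log\frac k\eps+O\big(\log\tfrac1\eps\big).
\]
Therefore $H(\eps,\delta)\sim\frac32(\log\frac1\eps)^2$.
\end{example}

The proof of Theorem~\ref{T1} rests on four lemmas. The \emph{$r$-exit times} of a process $W$ are $\tau_0=0$ and $\tau_{j+1}=\inf\{t>\tau_j:|W_t-W_{\tau_j}|>r\}$. The first lemma is a form of Pruitt's maximal inequality \cite{Pr}. For such bounds and their iteration by the Markov property see also \cite[Section 2]{KS}.

\begin{lemma}\label{Lexit}
\textup{(a)} For $0<r\le s\le1$ and $t>0$,
\[
\Pp\Big(\sup_{u\le t}|X_u-b_su|\ge r\Big)\le t\,(s/r)^2\Phi(s).
\]
\textup{(b)} Suppose that the $r$-exit times of a L\'evy process satisfy $\Pp(\tau_1\le t)\le qt$ for all $t>0$. Then $\sum_{j\ge0}\E e^{-\mu\tau_j}\le8q/\mu$ for $0<\mu\le q$. If $q\ge1$, then $\E\,\#\{j\ge0:\tau_j\le1\}\le22q$.
\end{lemma}

\begin{proof}
Until the first jump of modulus greater than $s$, the process $X_u-b_su$ agrees with a martingale of variance $uV(s)$. By Doob's inequality, the probability in (a) is at most $t\bar\nu(s)+tV(s)/r^2$. In (b) we have $\Pp(\tau_1>1/(2q))\ge\frac12$, so $1-\E e^{-\mu\tau_1}\ge\frac12(1-e^{-\mu/(2q)})\ge\mu/(8q)$. Since $\E e^{-\mu\tau_j}=(\E e^{-\mu\tau_1})^j$, the first claim follows. For the second take $\mu=1$.
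\end{proof}

\begin{lemma}\label{Lcost}
Let $a=a(\eps)\in[1,5]$, $J=J(\eps,a)$ and $R\ge1$. Form the cells with $|x|\le R$ in place of $|x|\le1$, and let $S$ be the total cost of the jumps of $X$ in $[0,1]$. Then $(S-J)/(J+\Phi(\eps))\to0$ in probability as $\eps\to0$.
\end{lemma}

\begin{proof}
Write $L=\log\frac1\eps$, $\Phi=\Phi(\eps)$, $\Lambda=\Lambda(\eps)$. We first check that $L=o(J+\Phi)$. This is clear if $\sigma\ne0$, so let $\nu(\R)=\infty$. For each $\eps$, either $\Phi\ge\eps^{-1/2}$, or $\Lambda/\nu(I)\ge\eps^{-1/2}$ for all cells. In the second case $J\ge\frac12L\,\nu\{5\eps<|x|\le1\}$, and the last factor tends to infinity.

We have $\E S=\sum\nu(I)\log(\Lambda/\nu(I))$ and $\operatorname{Var}S=\sum\nu(I)\log^2(\Lambda/\nu(I))$. There are $O(1/\eps)$ cells and $\log\Lambda=O(L)$. So the cells with $\nu(I)<\eps^2$ contribute $o(1)$ to both sums, and all other cells have cost $O(L)$. Replacing $1$ by $R$ only affects cells of bounded total mass. Thus $\E S=J+O(L)$ and $\operatorname{Var}S\le CL(J+L)=o((J+\Phi)^2)$.
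\end{proof}

It is convenient to allow centres which are not graphs. Equip $\R^2$ with the maximum norm $\|\cdot\|$. A \emph{curve} is a c\`adl\`ag map $z:[A,B)\to\R^2$ with a left limit at $B$. The \emph{Fr\'echet distance} is the pseudo-metric
\[
d_F(z,w)=\inf_\lambda\sup_t\|z(\lambda(t))-w(t)\|,
\]
where $\lambda$ runs through the increasing homeomorphisms between the two parameter intervals. The distance of two concatenations is at most the largest distance of corresponding parts. A finite sequence of points is identified with a step curve which visits these points in order. The graph of $f$ is the curve $\hat f(t)=(t,f(t))$, $0\le t<1$. Clearly $d_F(\hat f,\hat g)\le d(f,g)$.

\begin{lemma}\label{Lgraph}
If $w_1,\dots,w_n$ are curves with $\Pp\big(\min_id_F(\hat X,w_i)<\eps\big)>1-\delta$, then $N(\eps,\delta)\le n$.
\end{lemma}

\begin{proof}
The hypothesis still holds with some $\eps'<\eps$ in place of $\eps$. Let $A_i$ be the set of c\`adl\`ag $f$ which are continuous at $1$ and satisfy $d_F(\hat f,w_i)<\eps'$. By separability there are finite sets $A_i'\subset A_i$ whose $(\eps-\eps')$-neighbourhoods together contain $X$ with probability greater than $1-\delta$. It is enough to put each non-empty $A'_i$ into a Skorokhod ball of radius $\eps'$.

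Parametrize $w_i=(u,v)$ by $[0,1)$ and set $v(1)=v(1-)$. For $f\in A_i'$ there is a time change $\lambda_f$ with $|\lambda_f-u|\le\eps'$ and $|f\circ\lambda_f-v|\le\eps'$. Then $\lambda=\frac12(\max_f\lambda_f+\min_f\lambda_f)$ is a time change, and $|\lambda_f-\lambda|\le\eps'$ for all $f\in A_i'$. Hence $d(f,v\circ\lambda^{-1})\le\eps'$.
\end{proof}

The next lemma explains the threshold $\gamma$. In part (b) the number of balls does not depend on the length of the time interval.

\begin{lemma}\label{Lslide}
Let $\beta,h\in\R$, $0<r\le\rho$ and $u=r/\max\{1,|\beta|\}$. For $\theta\in[A,B)$ consider the curve $z_\theta(t)=(t,\beta t+h\I_{\{t\ge\theta\}})$, $A\le t<B$.

\textup{(a)} These curves are covered by at most $2+(B-A)/u$ Fr\'echet balls of radius $r$.

\textup{(b)} If $|h|\le(2+\min\{|\beta|,2\})\rho$, they are covered by at most $C\rho/r$ Fr\'echet balls of radius $\rho+r$, where $C$ is an absolute constant.
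\end{lemma}

\begin{proof}
A piecewise linear time change gives $d_F(z_\theta,z_{\theta'})\le|\theta-\theta'|\max\{1,|\beta|\}$ for $\theta,\theta'\in(A,B)$. Cut $[A,B)$ into $\lceil(B-A)/u\rceil$ equal parts and let $G$ be the set of their midpoints. The curves $z_\theta$, $\theta\in G\cup\{A\}$, form an $r$-net. This proves (a).

For (b) it suffices to cover the curves $z_\theta$, $\theta\in G$, by $C\rho/r$ balls of radius $\rho$. After a reflection we may assume $h\ge0$. If $h\le2\rho$, the centre $(t,\beta t+h/2)$ serves for all of them. Otherwise $\beta\ne0$, and we put $s=(h-2\rho)/|\beta|$. Then $s\le\rho$ and $|\beta|s\le2\rho$, so $s\le2u\rho/r$. Distinct points of $G$ are at least $u/2$ apart. Hence at most $C\rho/r$ of them lie within $4s$ of $A$ or $B$, and each of these gets its own ball. The others split into at most $C\rho/r$ classes, in each of which the points are at least $4s$ apart. We cover one class $\Theta$ by one ball.

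Set $m(x)=\min\{2s,x-A,B-x\}$, and for $\theta\in\Theta$
\[
o_\theta(x)=\tfrac12\max\big\{-m(x),\min\{\theta-x,m(x)\}\big\},\qquad\lambda_\theta(x)=x+\operatorname{sgn}(\beta)\,o_\theta(x).
\]
The function $o_\theta$ is $\frac12$-Lipschitz and vanishes at $A$, $\theta$ and $B$. So $\lambda_\theta$ is an increasing homeomorphism of $[A,B)$ which fixes $\theta$, and
\[
z_\theta(\lambda_\theta(x))=\big(\lambda_\theta(x),\,\beta x+y_\theta(x)\big),\qquad y_\theta(x)=|\beta|o_\theta(x)+h\I_{\{x\ge\theta\}}.
\]
Fix $x$. The numbers $\lambda_\theta(x)$, $\theta\in\Theta$, differ by at most $2s\le2\rho$. If $x$ is within $2s$ of $A$ or $B$, all $y_\theta(x)$ coincide. Otherwise $y_\theta(x)=h-2\rho$ for $\theta\ge x+2s$ and $y_\theta(x)=2\rho$ for $\theta\le x-2s$. At most one $\theta\in\Theta$ remains, and for it $y_\theta(x)\in[0,h]$. Since $2\rho<h\le4\rho$, any two of these values differ by at most $2\rho$. Taking in each coordinate the midpoint between the largest and the smallest value, we get a curve within $\rho$ of all $z_\theta\circ\lambda_\theta$.
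\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We drop the argument $\eps$ from $\Phi,\Lambda,\gamma$, and we put $\beta=b_\eps$ and $W_t=X_t-\beta t$. Constants may depend on $\delta$ and $\eta$.

\medskip\noindent\emph{The upper bound.}
Let $J=J(\eps,\gamma-\eta)$, $r=\eta\eps/20$ and $\rho=\eps-4r$. Let $\tau_j$ be the $r$-exit times of $W$, and set $\widetilde W_t=r\lfloor W_{\tau_j}/r\rfloor$ for $\tau_j\le t<\tau_{j+1}$. Then $|W-\widetilde W|\le2r$. Thus each step of $\widetilde W$ differs by at most $4r$ from the jump of $X$ at the same time.

Cut $[0,1)$ into $n=\lceil\Phi\rceil$ equal half-open intervals. Keep halving every interval which contains two or more of the times $\tau_j$, $j\ge1$. By Lemma~\ref{Lexit} and the strong Markov property, the expected number of $j$ with $\tau_j<1$ and $\tau_{j+1}-\tau_j\le2^{-l}/n$ is at most $C\Phi^22^{-l}/n$. This bounds the expected number of halved intervals of length $2^{-l}/n$. Summing over $l\ge0$, we see that the final partition has at most $C\Phi$ intervals on average.

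Choose $R$ and $C_1$ large, and let $k_0=\lceil C_1\Phi\rceil$. By Lemma~\ref{Lcost}, for small $\eps$ the following event $E$ has probability greater than $1-\delta$: the partition has at most $k_0$ intervals, $X$ has no jump of modulus greater than $R$, and $S\le(1+\eta)J+\Phi$.

On an interval $[A,B)$ of the partition, the curve $(t,\beta t+\widetilde W_t)$ is a vertical translate of some $z_\theta$. Here $h\in r\Z$ is the step of $\widetilde W$ in this interval, and $h=0$ if there is none. We attach to the interval a symbol and a weight.
\begin{itemize}
\item Suppose that $h=0$, or that the step comes from a jump of modulus at most $(\gamma-\eta)\eps$. Then $|h|\le(\gamma-\eta)\eps+4r\le\gamma\rho$. The symbol consists of $h$ and a ball from Lemma~\ref{Lslide}(b) containing $z_\theta$. Its weight is $1$. There are at most $C$ such symbols.
\item Otherwise the jump lies in a cell $I$. The symbol consists of $I$, $h$ and a ball from Lemma~\ref{Lslide}(a). Its weight is $\nu(I)/\Lambda$. Since $B-A\le1/\Phi$, there are at most $C\Lambda/\Phi$ such symbols for each $I$.
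\end{itemize}
As $\sum_I\nu(I)\le\Phi$, the symbols available for one interval have total weight at most $C$. A \emph{code} is a partition together with its symbols, and its weight is the product of their weights. A partition with at most $k_0$ intervals is described by a binary word of length $2k_0$, which records in depth-first order which intervals are halved. So all codes with at most $k_0$ intervals have total weight at most $e^{C\Phi}$. The code of a path in $E$ has weight at least $e^{-S}$. Therefore at most $\exp((1+\eta)J+C\Phi)$ codes occur on $E$.

A code determines the vertical translations, because these are sums of earlier steps. By concatenating the translated centres of its balls we get a curve within distance $(\rho+r)+2r<\eps$ of $\hat X$. Lemma~\ref{Lgraph} gives the upper bound.

\medskip\noindent\emph{The lower bound.}
Now let $J=J(\eps,\gamma+\eta)$, $R=1$, $r=\eta\eps/16$ and $\ell=\omega/\Phi$, where $\omega\in(0,1)$ is a small constant. Call a jump of a path $f$ at time $t$ \emph{isolated} if $\ell\le t\le1-\ell$ and the function $w(s)=f(s)-\beta s$ stays within $r$ of $w(t-)$ on $[t-\ell,t)$ and within $r$ of $w(t)$ on $[t,t+\ell]$. By Mecke's formula \cite[Chapter 4]{LaP} and Lemma~\ref{Lexit}(a), the expected cost of the non-isolated jumps of $X$ is at most
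\[
\Big(2\ell+\Pp\big(\sup\nolimits_{s\le2\ell}|W_s|\ge r/2\big)\Big)J\le C\omega J,
\]
with $C$ independent of $\omega$. By Markov's inequality and Lemma~\ref{Lcost}, we can fix $\omega$ so that, for small $\eps$, the total cost $S'$ of the isolated jumps satisfies
\begin{equation}\label{iso}
\Pp\big(S'<(1-\eta)J-\Phi\big)\le(1-\delta)/2.
\end{equation}
Let $\cB$ be a ball of radius $\eps$ with centre $g$.

\medskip\noindent\emph{Case 1: $|\beta|<2$ and $\ell\ge20\eps$.}
Here $\gamma=2+|\beta|$ and $\eps\Lambda\le3$. Let $\Gamma$ be the set of all pairs $(t,h)$ such that $|h|>(\gamma+\eta)\eps$ and some $f\in\cB$ has an isolated jump of size $h$ at time $t$. We claim that $\Gamma$ is covered by $C\Phi$ squares of side $\eps$. Since $1/\ell=\Phi/\omega$, it suffices to cover by $C$ squares the part of $\Gamma$ where $t$ lies in a given interval of length $\ell/4$. By symmetry we consider only $h>0$.

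Take points $(t_i,h_i)$, $1\le i\le k$, in this part, with corresponding paths $f_i$. Write $p_i=f_i(t_i-)-\beta t_i$, $q_i=p_i+h_i$ and $\eps'=\eps+r$. Choose time changes with $|\lambda_i(x)-x|\le\eps'$ and $|f_i\circ\lambda_i-g|\le\eps'$. Then
\begin{equation}\label{sim}
|\lambda_i-\lambda_j|\le2\eps',\qquad|f_i\circ\lambda_i-f_j\circ\lambda_j|\le2\eps'.
\end{equation}
Evaluate this at $\min_it_i-\ell/2$ and at $\max_it_i+\ell/2$. By isolation,
\begin{equation}\label{lev}
\max\{|p_i-p_j|,|q_i-q_j|\}\le2\eps'+2|\beta|\eps'+2r\le7\eps.
\end{equation}
In particular, $|h_i-h_j|\le14\eps$.

Suppose now that $t_{i+1}-t_i>3\eps$ for all $i$. For $1<i<k$ put $x=\lambda_i^{-1}(t_i)$ and $s_\pm=\lambda_{i\pm1}(x)$. Then $t_{i-1}<s_-\le t_{i-1}+\ell$ and $t_{i+1}-\ell\le s_+<t_{i+1}$. We use \eqref{sim} for $f_{i-1},f_i$ just before $x$, and for $f_i,f_{i+1}$ at $x$:
\[
q_{i-1}-r+\beta s_-\le p_i+\beta t_i+2\eps',\qquad q_i+\beta t_i\le p_{i+1}+r+\beta s_++2\eps'.
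\]
Adding these inequalities and using $|s_+-s_-|\le2\eps'$, we obtain
\[
p_{i+1}-p_{i-1}\ge h_{i-1}+h_i-2\gamma\eps'-2r\ge2\eta\eps-10r\ge\eta\eps.
\]
By \eqref{lev} this forces $k\le14/\eta+2$. So the times in question are covered by boundedly many intervals of length $6\eps$, and the claim follows.

Hence the pairs $(t,h)\in\Gamma$ with $h$ in a cell lie in a union of $M\le C\Phi$ disjoint sets $T\times I$, where $T$ is an interval of length at most $\eps$ and $I$ is a cell. Let $S''$ be the total cost of the jumps with $(t,\Delta X_t)$ in this union. The exponential formula for Poisson processes gives
\[
\E e^{S''}=\exp\sum_{T\times I}|T|\,\nu(I)\Big(\frac{\Lambda}{\nu(I)}-1\Big)\le e^{M\eps\Lambda}\le e^{C\Phi}.
\]
If $X\in\cB$, then $S''\ge S'$. Therefore $\Pp(X\in\cB,\ S'\ge(1-\eta)J-\Phi)\le\exp(C\Phi-(1-\eta)J)$. The lower bound follows from \eqref{vol} and \eqref{iso}.

\medskip\noindent\emph{Case 2: $|\beta|\ge2$ or $\ell<20\eps$.}
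If $|\beta|\ge2$, then $\gamma=4$. Otherwise $\Lambda\le C\Phi$, and the sums $J(\eps,\gamma+\eta)$ and $J(\eps,4+\eta)$ differ in boundedly many terms, each lying in $[0,\Lambda]$. So we may, and do, redefine $J$, $S$ and the cells using $a=4+\eta$. Let $\mu=\sum_I\nu(I)\le\Phi$. We may assume $\mu>0$.

Let $X'$ be $X$ without the jumps that lie in cells. For a square $Q$ of side $\eps$ we estimate
\[
U(Q)=\E\int_0^\infty e^{-\mu t}\I_Q(t,X'_t)\,dt.
\]
Between two successive $\eps$-exit times of $X'_t-\beta t$, the graph of $X'$ spends at most time $3\eps/\max\{1,|\beta|\}$ in $Q$. Lemma~\ref{Lexit}(a), applied to $X'$, shows that part (b) holds with $q=\Phi$. Together with the trivial bound $U(Q)\le1/\mu$ this gives
\begin{equation}\label{U}
U(Q)\le\frac{24\Phi}{\mu}\min\Big\{\frac{\eps}{\max\{1,|\beta|\}},\frac1\Phi\Big\}\le\frac{48\Phi}{\mu\Lambda}.
\end{equation}
To each jump in a cell $I$ attach the letter $(Q,I)$, where $Q$ is the square of the grid $\eps\Z^2$ containing $(t,X_{t-})$. In chronological order these letters form the \emph{word} of the path. By the strong Markov property at these jumps and \eqref{U}, a given word $(Q_i,I_i)_{i\le k}$ has probability at most
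\begin{equation}\label{word}
\Big(\frac{48\Phi}{\mu}\Big)^k\prod_{i=1}^k\frac{\nu(I_i)}{\Lambda}.
\end{equation}

Let $E$ be the set of paths such that $S\ge(1-\eta)J-\Phi$, the length $k$ of the word satisfies $k\log(48\Phi/\mu)\le C_2\Phi$, and at most $C_2\Phi$ jumps exceed $\eta\eps/2$ in modulus. We have $\mu\log(48\Phi/\mu)\le48\Phi$ and $\bar\nu(\eta\eps/2)\le4\eta^{-2}\Phi$. By Markov's inequality and Lemma~\ref{Lcost}, $\Pp(X\notin E)\le(1-\delta)/2$ if $C_2$ is large. By \eqref{word}, the word of any path in $E$ has probability at most $\exp(C\Phi-(1-\eta)J)$.

Fix $f_0\in\cB\cap E$, if there is one. Every $f\in\cB$ satisfies $d(f,f_0)<(2+\eta/4)\eps$. The corresponding time change maps the jumps of $f$ of modulus greater than $(4+\eta)\eps$, injectively and in order, to jumps of $f_0$ of modulus greater than $\eta\eps/2$. It alters times, left limits and jump sizes by at most $5\eps$. So the word of $f$ is obtained by assigning to each of at most $C_2\Phi$ jumps of $f_0$ either nothing or one of boundedly many letters. Hence the paths in $\cB\cap E$ have at most $e^{C\Phi}$ different words, and $\Pp(X\in\cB\cap E)\le\exp(C\Phi-(1-\eta)J)$. Now apply \eqref{vol}.
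\end{proof}

\section{On the lower bound}

The lower bound in Theorem~\ref{T1} is empty when $J=O(\Phi)$. In this section we show that the entropy is at least of order $\Phi$. We need to exclude scales at which the drift dominates while larger jumps are rare:
\begin{equation}\tag{\bfseries A2}\label{A2}
\exists K\ge1\ \ \forall\text{ small }r:\qquad\Phi(r)\le K\bar\nu(r)\quad\text{or}\quad|b_r|\le K\big(1+r\Phi(r)\big).
\end{equation}
This holds for all stable processes and all symmetric processes. It also holds if $\sigma\ne0$ or if the paths have bounded variation.

\begin{theorem}\label{T2}
Assume \eqref{A1} and \eqref{A2}, and let $\delta\in(0,1)$. Then $H(\eps,\delta)\ge c\,\Phi(\eps)$ for small $\eps$. Consequently, for every $\eta\in(0,1)$ and small $\eps$,
\[
c\big(J(\eps,\gamma(\eps)+\eta)+\Phi(\eps)\big)\le H(\eps,\delta)\le C\big(J(\eps,\gamma(\eps)-\eta)+\Phi(\eps)\big).
\]
\end{theorem}

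The following example shows that \eqref{A2} cannot be omitted.

\begin{example}
Let $x_1=\frac12$, $x_{j+1}=x_j^{24}$ and $b=\sigma=0$. Let $\nu$ give mass $x_j^{-3/2}$ to $x_j$ and mass $x_j^{-7/6}$ to $-x_j^{2/3}$. The two atoms of index $j$ generate a compound Poisson process with mean zero and variance at most $2x_j^{1/6}$ at time $1$. Take $\eps=x_k$, so that $\Phi(\eps)\ge\eps^{-3/2}$.

The processes of index $j>k$ have total variance $O(\eps^4)$. With probability tending to one, their sum stays in $[-\eps/2,\eps/2]$. List in chronological order the sizes of the jumps of index $j\le k$, and insert a separator at each multiple of $\eps/2$ in time. This word determines $\hat X$ up to Fr\'echet distance $\eps/2$. With probability tending to one it has $O(\eps^{-3/2})$ letters, and only $O(\eps^{-7/6})$ of them differ from $x_k$. Counting such words and using Lemma~\ref{Lgraph}, we get $H(\eps,\delta)=O(\eps^{-7/6}\log\frac1\eps)=o(\Phi(\eps))$ along this sequence.
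\end{example}

We shall use the classical bound for the concentration function of an infinitely divisible law \cite[Chapter III, \S1]{Pe}. With an absolute constant $C$,
\begin{equation}\label{conc}
\sup_y\Pp(|X_t-y|\le r)\le C\big(t\Phi(r)\big)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
We shall fix first a small $\omega\le\min\{1/8,1/K\}$ and then a large $L$. For small $\eps$ choose $\rho$ with $\Phi(\rho)=\Phi(\eps)/L$. Then $\rho\ge\sqrt L\,\eps$, and $\rho\to0$ as $\eps\to0$. Let $L$ be so large that $12(1+K)\eps\le\omega\rho$. Cut $[0,1]$ into $n=\lfloor\Phi(\rho)\rfloor$ equal blocks, and cut each block into thirds of length $t=1/(3n)$. Note that $\frac13\le t\Phi(\rho)\le\frac23$.

In each of two cases we will choose a process $Y_s=X_s-\beta s$, a notion of \emph{good} block, and a real number attached to each good block, its \emph{landmark}. They will have the following properties.
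\begin{itemize}
\item[(i)] Whether a block is good depends only on the increments over its last two thirds, and it is good with probability at least $p>0$. The landmark equals the value of $Y$ at the end of the first third plus a function of these increments.
\item[(ii)] Outside an event of probability $(1-\delta)/4$, a path $f_0$ has a list of at most $M$ numbers with this property: whenever $d(f,f_0)\le2\eps$, the successive landmarks of $f$ are within $\eps_1$ of the terms of a subsequence of the list.
\end{itemize}
Let $E$ be the set of paths which have such a list and at least $k=\lceil pn/2\rceil$ good blocks. By the law of large numbers, $\Pp(X\notin E)\le(1-\delta)/2$ for small $\eps$. Put $q=\sup_y\Pp(|X_t-y|\le\eps_1)$. Given a ball $\cB$ of radius $\eps$ which meets $E$, fix $f_0\in\cB\cap E$ and one of the at most $2^M$ subsequences of length $k$ of its list. Condition on the increments over the last two thirds of all blocks. This determines the good blocks. Now reveal the first thirds one after another. By (i), the first $k$ landmarks match the subsequence with probability at most $q^k$. Hence
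\begin{equation}\label{land}
\Pp(X\in\cB\cap E)\le2^Mq^{pn/2}.
\end{equation}
By \eqref{vol} it remains to make the right-hand side at most $e^{-n}$.

\medskip\noindent\emph{Case 1: $\bar\nu(\omega\rho)<\omega\Phi(\rho)$.}
The first alternative in \eqref{A2} fails at $r=\rho$. So there is $\beta$ with $|\beta|\le K$ and $|b_\rho-\beta|\le K\rho\Phi(\rho)$. Call a block good if the increment of $Y$ is greater than $\rho$ over the second third and less than $-\rho$ over the last third. The landmark is the supremum of $Y$ over the closed last two thirds.

We have $|b_{\omega\rho}-\beta|\le(K+1)\rho\Phi(\rho)$. Also, $\rho^2\Phi(\rho)\le V(\omega\rho)+\rho^2\bar\nu(\omega\rho)$, which yields
\begin{equation}\label{var}
\tfrac12\rho^2\Phi(\rho)\le V(\omega\rho)\le\rho^2\Phi(\rho).
\end{equation}
Thus $Y_t/\rho$ is a sum of three independent terms. The first is a constant of modulus at most $K+1$. The second is a compound Poisson variable which vanishes with probability at least $1-\omega$. The third is centred and infinitely divisible, with variance in $[\frac16,\frac23]$ and L\'evy measure supported in $[-\omega,\omega]$. By the Berry--Esseen theorem, the distribution function of the third term is within $C\omega$ of that of a centred normal law with the same variance. So, for all small $\omega$, (i) holds with $p$ depending only on $K$.

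Let $\tau_j$ be the $(\rho/8)$-exit times of $Y$. For $s\le1/(16K\Phi(\rho))$ we have $|b_\rho-\beta|s\le\rho/16$. Hence Lemma~\ref{Lexit}(a) gives $\Pp(\tau_1\le s)\le256K\Phi(\rho)s$ for these $s$, and for larger $s$ this bound is trivial. By Lemma~\ref{Lexit}(b), outside an event of probability $(1-\delta)/4$ the times $\tau_j$ cut $[0,1]$ into at most $M=Cn$ pieces, where $C$ depends only on $K$ and $\delta$. The list of $f_0$ consists of the suprema of $y_0(s)=f_0(s)-\beta s$ over its pieces.

To check (ii), let $d(f,f_0)\le2\eps$ and $y(s)=f(s)-\beta s$. There is a time change with $|y-y_0\circ\lambda|\le\eps_1:=3(1+K)\eps\le\rho/8$. Let $[u,v]$ be the last two thirds of a good block of $f$, and let $m$ be the supremum of $y_0$ over $[\lambda(u),\lambda(v)]$. Then $m$ is within $\eps_1$ of the landmark, and $y_0\le m-\rho+2\eps_1$ at $\lambda(u)$ and at $\lambda(v)$. The oscillation of $y_0$ on a piece is at most $\rho/4$. So $y_0\le m-\rho/2$ on the pieces containing these two points. Therefore $m$ is the supremum over a piece lying strictly between them, and (ii) follows.

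Finally, $\eps_1\le\omega\rho$, and $\Phi(\omega\rho)\ge\Phi(\rho)/(2\omega^2)$ by \eqref{var}. So \eqref{conc} gives $q\le C\omega$. Since $p$ and $M/n$ do not depend on $\omega$ or $L$, we can fix $\omega$ so small that \eqref{land} is at most $e^{-n}$.

\medskip\noindent\emph{Case 2: $\bar\nu(\omega\rho)\ge\omega\Phi(\rho)$.}
Take $\beta=0$. Call a block good if its last two thirds contain a jump of modulus greater than $\omega\rho$. The landmark is the left limit at the first such jump. Then (i) holds with $p=1-e^{-2\omega/3}$.

The list of $f_0$ consists of its left limits at the jumps of modulus greater than $\omega\rho/2$. Since $\bar\nu(\omega\rho/2)\le4\omega^{-2}\Phi(\rho)$, we may take $M=C\omega^{-2}n$. As $6\eps\le\omega\rho/2$, (ii) holds with $\eps_1=3\eps$. By \eqref{conc} and $\Phi(3\eps)\ge L\Phi(\rho)/9$, we have $q\le CL^{-1/2}$. So \eqref{land} is at most $e^{-n}$ if $L$ is large.

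\medskip
In both cases $H(\eps,\delta)\ge n-C\ge c\,\Phi(\eps)$. The two-sided estimate now follows from Theorem~\ref{T1}.
\end{proof}

\section{Exact asymptotics for stable processes}

Let $X$ be $\alpha$-stable, with arbitrary $b$. If $\alpha=2$, this means $\nu=0$ and $\sigma\ne0$. If $0<\alpha<2$, it means $\sigma=0$ and
\[
\nu(dx)=\big(c_+\I_{\{x>0\}}+c_-\I_{\{x<0\}}\big)|x|^{-1-\alpha}\,dx,\qquad c_\pm\ge0,\quad c_++c_->0.
\]
For $\alpha<1$ we denote by $b_0=\lim_{r\to0}b_r$ the drift of $X$.

\begin{theorem}\label{T3}
For every $\delta\in(0,1)$ the following hold as $\eps\to0$.

\textup{(a)} If $\alpha<1$, then
\[
H(\eps,\delta)\sim\frac{(1-\alpha)(c_++c_-)}{\alpha\,(2+\min\{|b_0|,2\})^{\alpha}}\;\eps^{-\alpha}\log\frac1\eps.
\]

\textup{(b)} If $\alpha=1$ and $c_+\ne c_-$, then
\[
H(\eps,\delta)\sim\frac{c_++c_-}{4}\;\eps^{-1}\log\log\frac1\eps.
\]

\textup{(c)} If $\alpha=1$ and $c_+=c_-$, or if $1<\alpha\le2$, then $H(\eps,\delta)\sim\kappa\,\eps^{-\alpha}$. The constant $\kappa\in(0,\infty)$ does not depend on $\delta$.
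\end{theorem}

For part (c) we need a version of Shannon's source coding theorem. For finite alphabets it is classical, cf.\ K\"orner \cite{Ko}. We include the short proof.

\begin{lemma}\label{Lcover}
Let $\xi_0,\xi_1,\dots$ be i.i.d.\ with values in a countable alphabet and with finite Shannon entropy. Let $\mathcal S$ be a family of subsets of the alphabet which covers it. Denote by $N_n(\delta)$ the least number of products of $n$ sets from $\mathcal S$ whose union contains $(\xi_0,\dots,\xi_{n-1})$ with probability at least $1-\delta$. Then $n^{-1}\log N_n(\delta)$ converges to a finite limit which is the same for all $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Suppose first that the alphabet is finite. For a probability measure $Q$ on $\mathcal S$ put $q(x)=Q\{\Sigma:x\in\Sigma\}$. Choose $Q$ to minimize $\mathcal R=-\E\log q(\xi_0)$. Differentiating in the direction of a point mass gives $\E[\I_\Sigma(\xi_0)/q(\xi_0)]\le1$ for all $\Sigma\in\mathcal S$. For $s>0$, call a sequence typical if $|\sum_{i<n}\log q(\xi_i)+n\mathcal R|\le ns$. By the law of large numbers, this has probability tending to one.

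The typical sequences in any one product have probability at most $e^{-n(\mathcal R-s)}$. On the other hand, a random product with law $Q^{\otimes n}$ contains a given typical sequence with probability at least $e^{-n(\mathcal R+s)}$. So $\lceil e^{n(\mathcal R+2s)}\rceil$ independent products miss it with probability tending to zero, uniformly over typical sequences. Hence the limit exists and equals $\mathcal R$.

In general, merge all but the first $m$ letters into one new letter, and add this letter to every set of $\mathcal S$. Let $\mathcal R_m$ be the limit for this finite problem. Let $h_m$ be the entropy of the variable which equals $\xi_0$ if $\xi_0$ is a merged letter and takes a dummy value otherwise. Then $h_m\to0$. With probability tending to one, the positions and values of the merged letters can be specified in $e^{n(h_m+o(1))}$ ways. So for every $\delta$, all limit points of $n^{-1}\log N_n(\delta)$ lie in $[\mathcal R_m,\mathcal R_m+h_m]$. Let $m\to\infty$.
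\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The function $\Phi(\eps)$ is a constant multiple of $\eps^{-\alpha}$. Let $\alpha<2$. A cell at distance about $k\eps$ from the origin has mass at most $Ck^{-1-\alpha}\Phi(\eps)$. Hence $\sum_I\nu(I)\log(\Phi(\eps)/\nu(I))=O(\eps^{-\alpha})$, and uniformly in $a\in[1,5]$
\[
J(\eps,a)=\frac{c_++c_-}{\alpha}\big((a\eps)^{-\alpha}-1\big)\log\frac{\Lambda(\eps)}{\Phi(\eps)}+O(\eps^{-\alpha}).
\]
In case (a), $\log(\Lambda/\Phi)\sim(1-\alpha)\log\frac1\eps$ and $\gamma\to2+\min\{|b_0|,2\}$. In case (b), $|b_\eps|\sim|c_+-c_-|\log\frac1\eps$, so $\log(\Lambda/\Phi)\sim\log\log\frac1\eps$ and $\gamma=4$ for small $\eps$. Both assertions follow from Theorem~\ref{T1} on letting $\eta\to0$.

In case (c), $\Lambda=O(\Phi)$ and $J=O(\Phi)$. Theorems~\ref{T1} and~\ref{T2} give $H(\eps,\delta)\asymp\eps^{-\alpha}$. It remains to prove that $\eps^\alpha H(\eps,\delta)$ has a limit which does not depend on $\delta$.

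\medskip\noindent\emph{Step 1: discretization.}
By self-similarity, the rescaled graph $G(t)=\eps^{-1}(\eps^\alpha t,X_{\eps^\alpha t})$, $0\le t<\eps^{-\alpha}$, can be realized as $G(t)=Z_t+a_\eps t$. Here $Z$ is a L\'evy process in $\R^2$ which does not depend on $\eps$, and $a_\eps\to0$. Indeed, for $\alpha=1$ take $Z_t=(t,X_t)$ and $a_\eps=0$. For $\alpha>1$ take $Z_t=(0,X_t-t\E X_1)$ and $a_\eps=\eps^{\alpha-1}(1,\E X_1)$.

Fix $\eta\in(0,\frac15)$ and $L\ge2$. From now on $C$ may depend on $\eta$, but not on $L$. We consider $\eps=\eps_n=(nL)^{-1/\alpha}$, with $n$ so large that $\|a_\eps\|L\le\eta$. Let $[z]$ be the point of $\eta\Z^2$ obtained by rounding down both coordinates of $z$.

For $i\ge0$ let $Z^i_t=Z_{iL+t}-Z_{iL}$, and let $\xi_i$ be the finite sequence of the points $[Z^i_{\tau_j}]$. Here $\tau_j$, $j\ge0$, runs through the $\eta$-exit times of $Z^i$ before time $L$. The $\xi_i$ are i.i.d., they start with $0$, and their expected length is at most $CL$. Put $u_i=[G(iL)]$, and let $y$ be the concatenation of the sequences $u_i+\xi_i$, $0\le i<n$. Then
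\begin{equation}\label{disc}
d_F(G,y)\le4\eta.
\end{equation}

The increments $\eta k_j$ of $\xi_0$ satisfy $\|k_j\|\le2+\|\Delta Z_{\tau_j}\|/\eta$. As $\int_{|x|>1}\log|x|\,\nu(dx)<\infty$, we have $\E\sum_j\log(2+\|k_j\|)<\infty$. For small $c$, the weights $\prod_jc(2+\|k_j\|)^{-3}$ are summable over all finite sequences in $\Z^2$. Hence $\xi_0$ has finite entropy. Put $r=1+5\eta\le2$, and let $\mathcal S$ consist of the sets of sequences which are contained in a Fr\'echet ball of radius $r$. Let $N_n(\delta)$ and its growth rate $\mathcal R=\mathcal R(\eta,L)$ be as in Lemma~\ref{Lcover}.

\medskip\noindent\emph{Step 2: the upper estimate.}
By scaling, $\E\log(2+\|Z_L\|)\le C\log L$. The law of large numbers shows that the increments $\eta k_i'=u_{i+1}-u_i$ satisfy $\sum_i\log(2+\|k'_i\|)\le Cn\log L$ with probability tending to one. Since $\sum_{k\in\Z^2}(2+\|k\|)^{-3}<\infty$, at most $e^{Cn\log L}$ sequences $(u_i)$ have this property. Combine each of them with each product in an optimal cover for $N_n(\delta/2)$, and concatenate the translated centres. By \eqref{disc}, with probability greater than $1-\delta$ one of the resulting curves is within $1+9\eta$ of $G$. Lemma~\ref{Lgraph} yields, for large $n$,
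\begin{equation}\label{up}
H\big((1+10\eta)\eps_n,\delta\big)\le\log N_n(\delta/2)+Cn\log L.
\end{equation}

\medskip\noindent\emph{Step 3: the lower estimate.}
Let $\ell_i$ be the largest number of consecutive entries of $\xi_i$ which form a set of diameter at most $8$. At its $\eta$-exit times $Z$ is a random walk with non-zero steps. There is a fixed number of steps within which this walk leaves a ball of radius $9$ with probability bounded below, wherever it starts. By the Markov property, it stays in the ball for $k$ steps with probability at most $Ce^{-ck}$. Summing over the possible first entries, we get $\Pp(\ell_i\ge k)\le CLe^{-ck}$, and so $\E\ell_i\le C\log L$. Hence the event $E$ that $y$ has at most $CLn$ entries and $\sum_i\ell_i\le Cn\log L$ has probability tending to one.

Consider a Skorokhod ball $\cB$ of radius $\eps$, and let $g$ be the rescaled graph of its centre. If $X\in\cB$, then $d_F(y,g)<r$ by \eqref{disc}. So the parameter interval of $g$ splits into consecutive half-open intervals, one for each entry of $y$, on which $g$ stays within $r$ of that entry. Fix one outcome in $\{X\in\cB\}\cap E$, with sequence $y^0$, and call its intervals \emph{pieces}. There are at most $CLn$ pieces.

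Now take any outcome in $\{X\in\cB\}\cap E$. The intervals belonging to the entries of $u_i+\xi_i$ form an interval $T_i$. Let $P_i$ and $P_i'$ be the first and the last piece meeting $T_i$. The \emph{head} of block $i$ is the sequence of those entries of $u_i+\xi_i$ whose intervals meet $P_i$. The \emph{tail} is defined in the same way with $P_i'$, and it is declared empty if $P_i'=P_i$. Let $w_i$ be the concatenation of the head, the restriction of $g$ to the pieces strictly between $P_i$ and $P_i'$, and the tail. By construction $d_F(u_i+\xi_i,w_i)\le r$. Moreover, $u_i$ is the first entry of the head. So the pieces $P_i,P_i'$, the heads and the tails determine a product of sets from $\mathcal S$ which contains $(\xi_0,\dots,\xi_{n-1})$.

We count these data. The sequence $P_0,P_0',P_1,P_1',\dots$ is non-decreasing, so it can be chosen in at most $\binom{\lceil CLn\rceil+2n}{2n}\le e^{Cn\log L}$ ways. Every entry of a head or tail is a point of $\eta\Z^2$ within $2r\le4$ of the entry of $y^0$ that belongs to the corresponding piece. This leaves at most $C$ choices per entry. It also shows that the head and the tail of block $i$ have length at most $\ell_i$ each. So there are at most $e^{Cn\log L}$ choices of heads and tails.

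Thus $\{X\in\cB\}\cap E$ is covered by $e^{Cn\log L}$ products. Applying this to each ball of an optimal cover, we find for large $n$
\begin{equation}\label{low}
\log N_n\big(\tfrac{1+\delta}2\big)\le H(\eps_n,\delta)+Cn\log L.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
The function $H$ is monotone in $\eps$, and $\eps_{n+1}/\eps_n\to1$. Divide \eqref{up} and \eqref{low} by $nL=\eps_n^{-\alpha}$ and use Lemma~\ref{Lcover}. For all $\delta,\delta'\in(0,1)$ we get
\[
(1+10\eta)^{-\alpha}\limsup_{\eps\to0}\eps^\alpha H(\eps,\delta)\le\frac{\mathcal R+C\log L}{L}\le\liminf_{\eps\to0}\eps^\alpha H(\eps,\delta')+\frac{2C\log L}{L}.
\]
Letting $L\to\infty$ and then $\eta\to0$ completes the proof.
\end{proof}

\begin{remark}
For $\alpha>1$ the law of $Z$ does not involve $\E X_1$. So the constant in Theorem~\ref{T3}(c) does not depend on the drift, in contrast with part (a). Our proof shows that this constant exists, but does not give a closed formula for it.
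\end{remark}

\end{document}
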